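\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ch}{\mathcal{A}}
\newcommand{\Exp}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Reaching the Shannon Entropy \\ of Noisy Repetitive Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Repetitive sequences arise by copying, and the copies are rarely exact. The usual measures of repetitiveness, from the size $z$ of the Lempel--Ziv parse down to the normalized substring complexity $\delta$, account only for exact copies. A small constant rate of mutations makes them as large as on a random string, although the Shannon entropy stays small. Describing the clean string and the noise separately is not an efficient remedy, because finding the clean string is as hard as finding a planted clique.

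We show that the entropy can nevertheless be approached in polynomial time, by a variant of Lempel--Ziv that predicts each phrase from several sources. For every fixed $\eps>0$: (1) if a string $Y$ of length $n$ over a fixed alphabet is produced by \emph{any} unknown history of $m$ copy, paste, and random substitution operations, then the expected code length is at most $H(Y)+\eps n+O(m\log n)$, while $H(Y)$ bits are needed even when the history is known; (2) if $Y$ is obtained from an unknown string of measure $\delta$ through any fixed finite-state channel, with insertions and deletions allowed, then we lose only $\eps n+O(\delta\log\frac{2n}{\delta}\log n\log\log n)$ bits against the ideal code that knows that string; (3) for adversarial edits and for additive noise of low empirical entropy, the term $\eps n$ improves to an $\eps$ fraction of the cost of the noise; and (4) the running time $n^{O(1/\eps)}$ of the general theorem behind (2) and (3) is optimal under the planted clique hypothesis.
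\end{abstract}

\section{Introduction}

Genome collections, sequencing reads, and versioned documents are created by two kinds of events. Long segments are copied, and single symbols are changed. Compression theory has a separate tool for each kind.

\begin{LaTeXdescription}
\item[Statistical compression] has Shannon's entropy as its limit~\cite{Sha48}. It pays about $\log\frac1p$ bits for a change that occurs with probability $p$. Its usual measure on individual strings, the empirical entropy $H_k$, does not profit from long repeats~\cite{KN13}.
\item[Dictionary compression] exploits long repeats. Its measures include the size $z$ of the Lempel--Ziv parse~\cite{LZ76} and the sizes of the smallest grammar and collage system~\cite{Kida03}. All are asymptotically at least the attractor size $\gamma$~\cite{KP18}. A change breaks a copy, and the next copy costs $\Theta(\log n)$ bits.
\item[Substring complexity] gives the smaller measure $\delta\le\gamma$~\cite{RRRS13,CEKNP21}. Kociumaka, Navarro, and Prezza~\cite{KNP} proved that $\Theta(\delta\log\frac n\delta\log n)$ bits is the worst-case optimal space in terms of $n$ and $\delta$.
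\end{LaTeXdescription}

The stated aim of~\cite{KNP} was a measure that would do for repetitive data what entropy does for statistical data. Later work has placed suffix arrays within $\delta$-optimal space~\cite{KK23}, determined trade-offs for random access~\cite{DK26}, and shown further measures to be reachable~\cite{SB26}. All of it concerns exact repeats.

Approximate repeats have received less theoretical attention. Allison et al.~\cite{AED98} proposed a probabilistic model for them, and the expert model of Cao et al.~\cite{CDAM07} predicts each symbol from several earlier copies. The idea of using several sources is taken from that work. Niesen~\cite{Nie19}, and Lou and Farnoud~\cite{LF22}, compared deduplication schemes with the entropy of sources that concatenate random blocks, in the latter case with random substitutions.

This paper asks whether one efficient compressor can approach the entropy of \emph{every} process that copies and mutates. The difficulty is that the strings being copied are hidden. The compressor sees only their noisy descendants, and it knows neither their boundaries nor their genealogy.

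\subsection{Our contributions}

We study the cost $\mu_s$ of the best left-to-right parse in which a phrase may be predicted from $s$ earlier substrings. It is computable and reachable in time $n^{O(s)}$ (Section~\ref{sec:basic}). We prove the following, and we know of no earlier polynomial-time compressor with guarantee 2 or 3.

\begin{enumerate}
\item In Section~\ref{sec:lb}, we show that $\delta$ words can exceed the entropy of a noisy repetitive source by an arbitrarily large factor. We also show that, under the planted clique hypothesis, neither the loss $\eps$ nor the time $n^{O(1/\eps)}$ of Theorem~\ref{thm:channel} can be avoided.
\item In Section~\ref{sec:hist}, we prove a source coding theorem for histories of $m$ concatenations, extractions, and random substitutions, nested to any depth. For a fixed alphabet and a constant $s$ depending on $\eps$,
\[H(Y)\le\Exp[\mu_s(Y)]\le H(Y)+\eps n+O(m\log n).\]
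So the entropy rate is approached whenever $m=o(n/\log n)$, and this range is the largest possible.
\item In Section~\ref{sec:channel}, we allow one layer of arbitrary finite-state noise, and we obtain a bound for every individual string. For example, every string within $k$ edits of a string of measure $\delta$ is encoded in polynomial time in
\[(1+\eps)\,k\log\tfrac{2e\sigma(n+k)}{k}+O(\delta\log\tfrac{2n}{\delta}\log n\log\log n)\]
bits, where $\sigma$ is the alphabet size. When $k=o(n)$, the first term is optimal up to a factor $1+\eps+o(1)$. The second is optimal up to a factor $O(\log\log n)$.
\end{enumerate}

These results do not settle the questions of~\cite{KNP} about exact repeats, namely whether $\gamma$ is reachable and whether fast access is possible in $O(z)$ space.

\section{Basic concepts and the measure $\mu$}\label{sec:basic}

Strings are over an alphabet $\Sigma$ of size $2\le\sigma\le n^{O(1)}$. They have length at most $n$, where $n\ge4$. Logarithms are binary, and $H$ is Shannon entropy. We write $d_k(X)$ for the number of distinct length-$k$ substrings of $X$, and $\delta(X)=\max_k d_k(X)/k$. We write $H_k(X)$ for the empirical entropy of a symbol of $X$ given the $k$ preceding ones, with $X$ padded on the left by a fixed symbol. Besides $\delta\le z$, we use two known results.

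\begin{theorem}[\cite{KNP}]\label{thm:knp}
Every string of length $n$ and measure $\delta$ is generated by a run-length grammar, with rules $A\to BC$ and $A\to B^j$, of size $O(\delta\log\frac{2n}\delta)$. For every $n$ and integer $\delta\in[2\dd n]$, some family of such strings requires $\Omega(\delta\log\frac n\delta\log n)$ bits.
\end{theorem}

\begin{theorem}[\cite{NOU22}, extending \cite{GJL21}]\label{thm:bal}
Every run-length grammar of size $g$ for a string of length $n$ has an equivalent run-length grammar of size $O(g)$ and height $O(\log n)$.
\end{theorem}

\subsection{Two models of noise}

The first model adds random substitutions to the concatenations and truncations of collage systems.

\begin{definition}
A \emph{history} of size $m$ defines nonempty random strings $A_1,\ldots,A_m$. Each $A_i$ is given by one of the following operations, where $j,k<i$:
\begin{itemize}
\item a symbol, $A_i=a$;
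\item a concatenation, $A_i=A_jA_k$;
\item an extraction, $A_i=A_j[x\dd y]$;
\item a mutation, which independently replaces each symbol $a$ of $A_j$ by a symbol $b$ with probability $W_i(a,b)$, for an arbitrary stochastic matrix $W_i$.
\end{itemize}
Each string is generated once, so later copies inherit its mutations. The \emph{output} is $Y=A_m$. The intermediate strings may have any length.
\end{definition}

The second model allows memory, insertions, and deletions.

\begin{definition}
A \emph{channel} $\Ch$ has a set $Q$ of states, an initial state, and a set of \emph{moves} between states. A move reads at most one symbol and writes at most one symbol, and it does at least one of the two. Each move $e$ has a \emph{forward weight} $p(e)$ and a \emph{backward weight} $r(e)$, both nonnegative rationals. For every state $q$ and symbol $c$:
\begin{itemize}
\item the moves leaving $q$ that read $c$ or nothing have total forward weight at most $1$;
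\item the moves leaving $q$ that write $c$ or nothing have total backward weight at most $1$.
\end{itemize}
The description of $\Ch$ has $n^{O(1)}$ bits.
\end{definition}

Weights multiply along paths. Let $P_q(M,U)$ and $R_q(M,U)$ be the total forward and backward weights of the paths that start at $q$, read $M$, and write $U$. An \emph{alignment} of $X$ and $Y$ is a path from the initial state that reads $X$ and writes $Y$. We set
\[L_\eps(X,Y)=-\log\sum_{\pi}p(\pi)\,r(\pi)^\eps,\]
summing over all alignments. Thus $L_0$ is the ideal cost of $Y$ for a decoder that knows $X$, and $L_\eps$ adds an $\eps$ fraction of the cost of recovering $X$ from $Y$.

\begin{lemma}\label{lem:norm}
For every state $q$ and length $\ell$, we have $\sum_{U\in\Sigma^\ell}P_q(M,U)\le1$ for every $M$, and $\sum_{M\in\Sigma^\ell}R_q(M,U)\le1$ for every $U$.
\end{lemma}
\begin{proof}
Start at $q$. At each step, consider the moves that read nothing or the next unread symbol of $M$, take move $e$ with probability $p(e)$, and halt with the remaining probability. A path $\pi$ reading $M$ is an initial segment of this walk with probability $p(\pi)$. Among the paths that read $M$ and write $\ell$ symbols, none extends another, so these events are disjoint. The second inequality is symmetric.
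\end{proof}

\subsection{Parsing with several sources}

A \emph{parse} cuts $Y$ into nonempty phrases and gives each one a \emph{header}. The header and the text before the phrase determine its length $\ell$ and weights $\Pr(U)$, for $U\in\Sigma^\ell$, whose sum is at most $1$. The \emph{cost} of a phrase $U$ is the number of bits of its header plus $\lceil\log(1/\Pr(U))\rceil+1$. Each field of a header takes $O(\log n)$ bits.

\begin{definition}
A \emph{table header} for $Y[i\dd j]$ contains the length, $k\le s$ shifts $\Delta_1,\ldots,\Delta_k\in[1\dd i-1]$, and a table of $\sigma^{k+1}$ counts. The table records how often each symbol $Y[x]$ appears with each context $Y[x-\Delta_1]\cdots Y[x-\Delta_k]$, for $x\in[i\dd j]$. Symbols are predicted from left to right by their relative frequencies in their contexts, and uniformly in contexts of count zero. We let $\mu_s(Y)$ be the least total cost of a parse with table headers.
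\end{definition}

Relative frequencies give a phrase at least as much probability as any other table of conditional probabilities. The shifts $1,\ldots,s$ show that $\mu_s\le nH_s+O(\sigma^{s+1}\log n)$. One shift per phrase shows that $\mu_s=O(\sigma^2z\log n)$ for $s\ge1$. For channels we use a second version of the measure.

\begin{definition}
A \emph{channel header} contains the length of the phrase and a state $q$, and is of one of two kinds.
\begin{itemize}
\item A \emph{literal} header also contains a symbol $a$, and sets $\Pr(U)=P_q(a,U)$.
\item A \emph{copy} header also contains a length $\ell\le n$, an interval $I\subseteq[1\dd\ell]$, an \emph{anchor} $(q_0,U_0)$, and $k<s$ \emph{sources} $(q_j,U_j,I_j)$. The $q_j$ are states, the $I_j$ are intervals of $[1\dd\ell]$, and the $U_j$ are possibly empty substrings of the preceding text, given by their endpoints. It sets
\[\Pr(U)=\frac{\sum_{M\in\Sigma^\ell}w(M)\,P_q(M[I],U)}{\sum_{M\in\Sigma^\ell}w(M)},\qquad w(M)=R_{q_0}(M,U_0)\prod_{j=1}^kP_{q_j}(M[I_j],U_j),\]
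and is allowed only if the denominator is positive.
\end{itemize}
We let $\mu_s^{\Ch}(Y)$ be the least total cost of a parse with channel headers.
\end{definition}

By Lemma~\ref{lem:norm}, these weights sum to at most $1$. A copy header treats the anchor, the sources, and the phrase as noisy views of one hidden string $M$. It averages over $M$, which is never encoded.

\begin{lemma}\label{lem:compute}
For $1\le s\le n$, both $\mu_s(Y)$ and $\mu_s^{\Ch}(Y)$ can be computed in time $n^{O(s)}$. Within the same time, $Y$ can be encoded in that many bits plus $O(\log n)$, and decoded.
\end{lemma}
\begin{proof}
We first show that, given a header and the preceding text, we can compute the total weight of the phrases with a given prefix. For table headers this is a product of frequencies.

For channel headers, consider one factor $P_q(M,U)$, or similarly $R_q(M,U)$. Index matrices by pairs formed by a state and the number of symbols of $U$ already written. Let $E$ hold the weights of the moves that read nothing and agree with $U$, and let $B_c$ hold those of the moves that read $c$ and agree with $U$. An unspecified position of $U$ agrees with every symbol. The matrix $E$ is nilpotent. With $E^*=\sum_jE^j$,
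\[P_q(M,U)=\alpha^{\mathsf T}(E^*B_{M[1]})\cdots(E^*B_{M[|M|]})E^*\omega\]
for indicator vectors $\alpha$ and $\omega$. For a factor that depends only on $M[I_j]$, use the identity matrix at the positions outside $I_j$. The product of the at most $s+1$ factors has the same form, with Kronecker products. Summing over $M$ amounts to summing over the symbol $c$ at each position. All matrices have dimension $n^{O(s)}$, and all numbers have $n^{O(1)}$ bits.

There are $n^{O(s)}$ headers to consider for each substring of $Y$, and the cost of a phrase does not depend on how the preceding text was parsed. An optimal parse is therefore a shortest path on the positions of $Y$, as for ordinary Lempel--Ziv~\cite{FNV13}.

To encode a phrase $U$, let $F$ be the weight of the lexicographically smaller strings of its length. Write the header and the $\lceil\log(1/\Pr(U))\rceil+1$ bits that name a dyadic interval inside $[F,F+\Pr(U))$. The decoder recovers $U$ one symbol at a time from the weights of prefixes.
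\end{proof}

\section{Lower bounds on exact measures and on time}\label{sec:lb}

We first check that measures of exact repetition miss the entropy of very simple histories. Let $h$ be the binary entropy function.

\begin{proposition}
For every fixed $p\in(0,\frac12)$, there are binary histories of size $O(\log n)$ whose output $Y$, of length $n$, satisfies $H(Y)\le(h(p)+o(1))n$ and has $\delta(Y)\ge n/(4\log n)$ with probability $1-o(1)$.
\end{proposition}
\begin{proof}
Build $0^u$ and mutate it into a uniformly random string $U$. Concatenate $c=\lceil\log u\rceil$ copies of $U$, and flip each bit with probability $p$. Then $n=cu$ and $H(Y)\le u+nh(p)$.

Let $k=\lceil3\log n\rceil$, and compare the length-$k$ windows at positions $i\ne j$. If $i\equiv j\pmod u$, they agree with probability $(1-2p(1-p))^k=n^{-\Omega(1)}$. Otherwise, fix the flips. Agreement then imposes $k$ parity conditions on $U$, indexed by the edges $\{i+x,j+x\}$ modulo $u$. A cycle of such edges would require the positions $i+x$ to cover a coset of a nontrivial subgroup of $\mathbb Z_u$, which is impossible for $3k<u$. So the conditions are independent, and they all hold with probability $2^{-k}\le n^{-3}$. The expected number of non-unique windows is thus $o(n)$, and $d_k(Y)=n-o(n)$ with probability $1-o(1)$.
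\end{proof}

Hence $\delta$ words amount to $\Omega(n)$ bits on these strings, however small $p$ is.

Our second bound assumes the \emph{planted clique hypothesis} in its quasi-polynomial form (see~\cite{MRS21}). It states that, for some constant $\alpha\in(0,\frac12)$, no algorithm running in time $v^{o(\log v)}$ can tell, with error at most $\frac13$, a uniformly random graph on $v$ vertices from one with a clique planted on $\lceil v^\alpha\rceil$ random vertices.

\begin{theorem}\label{thm:hard}
Assume the planted clique hypothesis, and let $f(x)=o(x)$. No lossless encoder, given $\Ch$, $n$, $\eps$, and $Y$, runs in time $n^{f(1/\eps)}$ and outputs at most
\[L_\eps(X,Y)+\delta(X)\,(\eps^{-1}\log n)^{O(1)}\]
bits for every $X$. In particular, no polynomial-time encoder attains $L_0(X,Y)+\delta(X)\log^{O(1)}n$.
\end{theorem}
\begin{proof}
Let $Y$ list the upper triangle of the adjacency matrix by rows, so $n=\binom v2$. The channel has one state and three moves. The move that reads $0$ and writes $0$ has weights $(p,r)=(\frac12,1)$. The one that reads $0$ and writes $1$ has $(\frac12,1-\frac1n)$. The one that reads $1$ and writes $1$ has $(1,\frac1n)$. Take $\eps=1/\lceil2\log n\rceil$.

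Suppose a clique of size $\kappa=\lceil v^\alpha\rceil$ is planted, and let $X$ mark its $K=\binom\kappa2$ edges. The first nonzero row of $X$ has $\kappa-1$ ones, the other nonzero rows are suffixes of it, and the rest of $X$ forms $O(\kappa)$ runs of zeros. Hence $\delta(X)\le z(X)=O(\kappa)$. The only alignment has $p(\pi)=2^{K-n}$ and $r(\pi)\ge n^{-K}/4$, so $L_\eps(X,Y)\le n-K/2+1$. For large $v$, the encoder must output at most $n-3$ bits.

A uniformly random $Y$ receives such a short code with probability below $\frac14$. The code length thus separates the two cases in time $v^{o(\log v)}$.
\end{proof}

\section{Reaching the entropy of a history}\label{sec:hist}

In this section we prove that $\mu_s$ approaches the entropy of every history. We partition the positions of $Y$ into small clusters of close relatives, and predict each position from the earlier members of its cluster. Cutting a tree into bounded pieces at a small loss is a classical device (see, e.g.,~\cite{BD97}). Here, the trees of neighboring positions must also be cut in the same way almost everywhere, since otherwise the parse has too many phrases. A disagreement between two neighbors could propagate through the whole history, so we use random cuts that remove it quickly.

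\subsection{Building the clusters}

A \emph{reference} to $A_j$ is an occurrence of $A_j$ in the operation that defines some $A_i$. By inserting extractions that copy a whole string, we may assume that each string has at most two references to it. The size remains $O(m)$, and there is no reference to $Y$.

A \emph{site} is a position in one of the strings. A reference translates an interval of sites of $A_i$ onto an interval of sites of $A_j$. We call the image of a site its \emph{parent}. The sites form a forest whose roots are the symbol operations. The value of any other site is a function of the value of its parent and of independent randomness, which we attach to the edge between them. Sites of $Y$ are called \emph{outputs}.

Fix an integer $t\ge2$. Each string with two references independently \emph{selects} the first one with probability $1/t$, the second one with probability $1/t$, and neither otherwise. These choices are used only in the analysis.

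Process the strings from last to first. Each site passes a possibly empty set of outputs, its \emph{bundle}, to its parent. An output passes the set containing itself. Any other site receives at most two nonempty bundles and acts as follows, where \emph{closing} a set makes it a \emph{cluster} whose \emph{top} is the current site.
\begin{enumerate}
\item A root closes the union of the bundles it receives, if it is nonempty.
\item A non-root that receives at most one nonempty bundle passes on what it receives.
\item A non-root that receives two nonempty bundles is a \emph{merge}. If one of its references is selected, it closes the bundle from that reference and passes the other. Otherwise it forms their union. It passes the union if it has fewer than $t$ outputs, and closes it if not.
\end{enumerate}
Passed bundles have fewer than $t$ outputs, so clusters have fewer than $2t$. The clusters partition the outputs. Bundles are never split, so the subtrees joining different clusters to their tops share no edge.

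\begin{lemma}\label{lem:clusters}
The expected number of clusters is at most $3n/t+m$.
\end{lemma}
\begin{proof}
At most $m$ clusters are closed at roots, and at most $n/t$ are closed because of their size. Each merge is a branching node of the forest spanned by the outputs, so there are fewer than $n$ merges. Whether a site of $A_j$ is a merge depends only on the choices of later strings. Given that it is, a reference is selected with probability $2/t$.
\end{proof}

The \emph{shape} of a bundle or cluster is the set of sequences of references that its outputs have followed. Each sequence fixes the difference between the position of the output and that of the current site. Two outputs share exactly the edges in the common suffix of their sequences. Therefore, the shape of a cluster determines the positions of its outputs relative to its top, and their joint distribution given the value of the top.

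A cluster is \emph{regular} if the site just to the right of its top closes a cluster of the same shape.

\begin{lemma}\label{lem:regular}
The expected number of irregular clusters is $O(tm)$.
\end{lemma}
\begin{proof}
Consider the \emph{gaps} between adjacent sites of each string, including the gaps at its two ends. A reference delivers the empty bundle outside its interval and beyond the ends of the string. A \emph{tear} is a pair of a reference and a gap such that the reference delivers different shapes to the two sides of the gap. If a gap between two sites has no tear, the two sites act identically.

Each reference has at most two tears at the ends of its interval. Any other tear is the image of a gap whose two sites pass different shapes. That gap has a tear itself, and we say that it \emph{propagates}. A gap produces at most one tear in this way.

Let $G$ count the gaps with a tear, $G_2$ those with two tears, and $G_0$ those that have a tear but do not propagate. Counting tears gives $G+G_2\le O(m)+(G-G_0)$. Hence, for all random choices,
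\begin{equation}\label{eq:tears}
G_0+G_2=O(m).
\end{equation}

Call a gap of $A_j$ \emph{critical} if it has exactly one tear and the other reference delivers nonempty bundles to both sides. This depends only on the choices of later strings. With probability $1/t$, the string $A_j$ selects the torn reference. Then each of the two sites passes exactly the bundle from the other reference, whether or not the torn reference delivered anything. These bundles have the same shape, so the gap does not propagate. The expected number of critical gaps is thus at most $t\,\Exp[G_0]=O(tm)$.

Finally, take an irregular cluster whose top is not a root. Its top is a merge, and the gap to its right has a tear. If this gap has only one tear, it is critical, because the other reference delivers the same nonempty shape to both sides. Each site closes at most one cluster, so the lemma follows from \eqref{eq:tears}.
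\end{proof}

\subsection{Bounding the cost}

For a cluster $c$, let $Y_c$ be the tuple of values of its outputs and $Z_c$ the value of its top. Let $Q_c$ be the distribution that $Y_c$ would have if $Z_c$ were uniform on $\Sigma$. It depends only on the shape of $c$.

\begin{lemma}\label{lem:entropy}
Fix the random choices, and let $N$ be the number of clusters. Then
\[\sum_c\Exp[-\log Q_c(Y_c)]\le H(Y)+2N\log\sigma.\]
\end{lemma}
\begin{proof}
Since $Q_c(y)\ge\Pr[Y_c=y\mid Z_c]/\sigma$, the term of $c$ is at most $H(Y_c\mid Z_c)+\log\sigma$.

Order the clusters by nondecreasing index of the string that contains their top. No edge in the subtree of $c$ belongs to the subtree of an earlier cluster. No such edge lies above the top of $c$ or of an earlier cluster either, because string indices decrease towards the roots. The randomness on these edges is therefore independent of $Z_c$ together with all earlier pairs $(Z_{c'},Y_{c'})$. The chain rule gives
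\[\sum_cH(Y_c\mid Z_c)\le H\bigl(Y,(Z_c)_c\bigr)\le H(Y)+N\log\sigma.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:history}
Let $0<\eps\le1$ and $s=2\lceil6\eps^{-1}\log\sigma\rceil$. If $Y$ is the output, of length $n$, of any history of size $m$, then
\[H(Y)\le\Exp[\mu_s(Y)]\le H(Y)+\eps n+\sigma^{O(s)}\,m\log n.\]
\end{theorem}
\begin{proof}
For fixed $n$ and $s$, the phrases of Lemma~\ref{lem:compute} form a prefix code with lengths $\mu_s(Y)$. This gives the lower bound.

For the upper bound, take $t=s/2$. End a phrase at every position that belongs to an irregular cluster; position $n$ is one of them. By Lemma~\ref{lem:regular}, the expected number of phrases is $O(t^2m)$.

Associate with each position $x$, in a cluster $c$, the shifts to the earlier members of $c$. There are fewer than $s$ of them. Associate with it also the conditional distribution, under $Q_c$, of its value given theirs. If $c$ is regular, then $x+1$ plays the same role in a cluster of the same shape. So the shifts and the conditional distribution are constant along each phrase.

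Use these shifts in the table headers. Relative frequencies do at least as well as the conditional distributions, whose product over all positions is $\prod_cQ_c(Y_c)$. The parse thus costs at most $-\sum_c\log Q_c(Y_c)$ plus $O(\sigma^{s+1}\log n)$ per phrase. Take expectations over the history and the random choices. By Lemmas~\ref{lem:clusters} and~\ref{lem:entropy}, the first part contributes at most $H(Y)+2(3n/t+m)\log\sigma$, and $6n\log\sigma/t\le\eps n$.
\end{proof}

\begin{corollary}
For fixed $\sigma$ and $\eps$, one polynomial-time compressor has expected length at most $H(Y)+\eps n+o(n)$ on all histories of size $o(n/\log n)$.
\end{corollary}

The size cannot be relaxed to $O(n/\log n)$, even with unlimited time. Every string over a fixed alphabet has a grammar of that size, which is a history of entropy zero.

\section{Noisy copies of strings with small $\delta$}\label{sec:channel}

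We now bound $\mu_s^{\Ch}(Y)$ in terms of an arbitrary clean string $X$. We collect copies of the same substring of $X$ into groups. The members of a group share one anchor, so the cost of recovering the clean string from the anchor is paid once per group. The noise may be concentrated on the earliest copies, so the anchor must be chosen to be about as clean as the members.

\subsection{A tree with few classes}

Runs need care, because ordinary grammars can be much larger than $\delta\log\frac n\delta$~\cite{KNP}.

\begin{lemma}\label{lem:tree}
Let $X$ be a nonempty string of measure $\delta$. There is a binary tree of height $O(\log n)$ whose leaves are the positions of $X$ in order, and whose internal nodes are divided into an ordered list of $O(\delta\log\frac{2n}\delta)$ classes, such that:
\begin{enumerate}
\item every internal node belongs to a later class than its parent;
\item if $u$ and $v$ are in the same class, the substring $X_v$ below $v$ is a concatenation of at most two substrings of $X_u$.
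\end{enumerate}
\end{lemma}
\begin{proof}
Take the parse tree of the grammar given by Theorems~\ref{thm:knp} and~\ref{thm:bal}. Split each node $B^j$ recursively into $B^{\lceil j/2\rceil}$ and $B^{\lfloor j/2\rfloor}$. The exponents of the rules on a root-to-leaf path have product at most $n$, so the height remains $O(\log n)$.

Nodes with the same rule $A\to BC$ form a class, and so do nodes with the same label $B^j$ for $2\le j<8$. There are $O(\delta\log\frac{2n}\delta)$ such classes, and they satisfy property 2. The \emph{key} of such a class is the common length of its nodes.

A node $v$ labeled $B^j$ with $j\ge8$ is classified by two data. One is the primitive root of $X_v$, up to rotation. The other is its key, the power $L$ of $\frac32$ with $L\le|X_v|<\frac32L$. The root has length $\rho<L/4$. Each half of $X_v$ is shorter than $\frac34L+\frac12\le L-\rho+1$, so it occurs in every string of the class. This proves property 2. The children of $v$ have length at most $\frac59|X_v|<L$. Keys thus decrease strictly from parent to child in all cases, and sorting the classes by decreasing key gives property 1.

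It remains to count the periodic classes with key $L$. Let $\ell=\lceil L\rceil$. For each class, take one node and extend it to the right for as long as it has period $\rho$, say up to position $e$. For each integer $x\in[\lceil L/2\rceil\dd\ell]$, take the window of length $\ell+1$ starting at $e-x+1$, cut short if $X$ ends. There are at least $L/2$ values of $x$.

By the periodicity lemma~\cite{FW65}, the first $\lceil L/2\rceil$ symbols of the window have smallest period $\rho$, so they identify the class. The longest prefix of the window with period $\rho$ has length $x$. All these windows are therefore different strings. Their number is at most $d_{\ell+1}(X)+\ell=O(\delta L)$, and also at most $n$. So there are $O(\min(\delta,n/L))$ classes with key $L$, and summing over $L$ completes the proof.
\end{proof}

\subsection{The main bound}

\begin{theorem}\label{thm:channel}
Let $\Ch$ be a channel, $0<\eps\le1$, and $s=2\lceil4/\eps\rceil$. For all nonempty strings $X$ and $Y$ of length at most $n$, with $\delta=\delta(X)$,
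\[\mu_s^{\Ch}(Y)\le L_\eps(X,Y)+O\Bigl(\eps^{-2}\,\delta\log\tfrac{2n}\delta\,\log n\,\log\tfrac{\log n}\eps\Bigr).\]
\end{theorem}
\begin{proof}
Let $t=s/2$. Take the tree of Lemma~\ref{lem:tree}, with $C$ classes and height at most $D$, where $1\le D=O(\log n)$. We build a parse for each alignment $\pi$ with $p(\pi)r(\pi)>0$, and then combine the resulting bounds.

Assign to each position of $X$ the move that reads it and the moves that follow, up to the next reading move. Assign the initial non-reading moves to position $1$. Every interval of $X$ now has a subpath, a starting state, and a possibly empty substring of $Y$. For a node $v$ with subpath $\pi_v$, let $\beta(v)=-\log r(\pi_v)\ge0$. Let $\beta=-\log r(\pi)$.

\emph{Forming groups.} Initially only the root is \emph{active}. To \emph{expand} a node is to activate its children. Process the classes in order. By property 1, the nodes of a class are disjoint, and none becomes active after its class is reached.

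Distribute the active nodes $v$ of the class into \emph{buckets} according to $\lceil\log\max(1,\beta(v))\rceil$. In each nonempty bucket, expand the leftmost node $u$. Divide the other nodes into \emph{groups} of exactly $t$ \emph{members}, all with anchor $u$, and expand the fewer than $t$ nodes left over.

Let $B$ be the total number of nonempty buckets. At most $tB$ nodes are expanded. The members and the active leaves therefore partition $X$ into at most $tB+1$ intervals, and there are at most $B+1$ groups. Each member $v$ and its anchor $u$ satisfy $\beta(u)\le1+2\beta(v)$. Averaging within each group, and using that all members are disjoint, gives
\begin{equation}\label{eq:anchors}
\sum_{\text{groups}}\beta(\text{anchor})\le B+1+\tfrac2t\beta\le B+1+\tfrac\eps2\beta.
\end{equation}

Let $\beta_i$ be the largest value of $\beta(v)$ in class $i$. This class has at most $2+\log(1+\beta_i)$ nonempty buckets. Each position lies below at most $D$ internal nodes, so $\sum_i\beta_i\le D\beta$. For every $K\ge1$ and $x\ge0$ we have $\log(1+x)\le\log K+2x/K$, and hence
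\begin{equation}\label{eq:buckets}
B\le C(2+\log K)+2D\beta/K.
\end{equation}

\emph{The parse.} By property 2, cut each member into at most two \emph{pieces} that occur in $X_u$, where $u$ is its anchor. Each active leaf is also a piece. There are $k\le2(tB+1)$ pieces. Let piece $j$ have clean string $X_j$, output $U_j$, and starting state $q_j$, and put
\[\Pi=\prod_{j=1}^kP_{q_j}(X_j,U_j).\]

Give each active leaf a literal header. Give each piece $j$ of a group with anchor $u$ a copy header, as follows. The hidden length is $|X_u|$, and the interval $I_j$ locates $X_j$ in $X_u$. The anchor consists of the starting state $q_u$ and the output $U_u$ of $u$. The sources are the earlier pieces of the group, of which there are fewer than $2t=s$. The anchor and the sources all precede the piece in $Y$.

The probabilities of the pieces of a group $J$ telescope to
\[\frac{\sum_MR_{q_u}(M,U_u)\prod_{j\in J}P_{q_j}(M[I_j],U_j)}{\sum_MR_{q_u}(M,U_u)}\ \ge\ 2^{-\beta(u)}\prod_{j\in J}P_{q_j}(X_j,U_j).\]
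Here we kept only the term $M=X_u$ in the numerator and applied Lemma~\ref{lem:norm} to the denominator. The same term shows that all the headers are allowed. Pieces with empty output are not emitted as phrases. Their probabilities are at most $1$, so omitting them does not increase the cost. Therefore
\begin{equation}\label{eq:parse}
\mu_s^{\Ch}(Y)\le\log\tfrac1\Pi+\sum_{\text{groups}}\beta(\text{anchor})+O(kt\log n).
\end{equation}

\emph{Summing over alignments.} The \emph{trace} $\tau$ of $\pi$ is the sequence of triples $(|X_j|,|U_j|,q_j)$. It determines $\Pi=\Pi(\tau)$. Expanding the product shows that $\Pi(\tau)$ is at least the total forward weight of the alignments with trace $\tau$. Set $\lambda(\tau)=(2(n+1)^2|Q|)^{-k}$, so that $\sum_\tau\lambda(\tau)\le1$.

By \eqref{eq:anchors} and \eqref{eq:parse}, for some constant $c\ge1$,
\[\mu_s^{\Ch}(Y)+\log\tfrac1{\lambda(\tau)}\le\log\tfrac1{\Pi(\tau)}+\tfrac\eps2\beta+ct^2(B+1)\log n.\]
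Apply \eqref{eq:buckets} with $K=4ct^2D\eps^{-1}\log n$. The last term is then at most $\frac\eps2\beta+T$, where $T=ct^2(C(2+\log K)+1)\log n$ does not depend on $\pi$. So every $\pi$ with trace $\tau$ satisfies
\[\Pi(\tau)\,r(\pi)^\eps\le\lambda(\tau)\,2^{T-\mu_s^{\Ch}(Y)}.\]
For each trace, choose the alignment with the largest $r(\pi)$. The left side is then at least the sum of $p(\pi')r(\pi')^\eps$ over all $\pi'$ with that trace. Summing over traces gives $2^{-L_\eps(X,Y)}\le2^{T-\mu_s^{\Ch}(Y)}$, and $T$ has the claimed size.
\end{proof}

By Lemma~\ref{lem:compute}, this bound is reached in time $n^{O(1/\eps)}$ for all $X$ at once, which matches Theorem~\ref{thm:hard}. The noiseless channel has $L_\eps(X,X)=0$. So, for fixed $\eps$, Theorem~\ref{thm:knp} shows that the additive term is optimal up to a factor $O(\log\log n)$.

\subsection{Consequences}

In the following corollaries $\eps$ is fixed, and we abbreviate
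\[T(X)=\delta(X)\log\tfrac{2n}{\delta(X)}\,\log n\,\log\log n.\]
The compressor is given only $Y$ and $n$. It tries polynomially many channels and records the best one in $O(\log n)$ bits.

\begin{corollary}\label{cor:any}
Fix the alphabet and the states and moves of a channel. There is a polynomial-time compressor that, for all forward weights and all $X$, encodes $Y$ in $L_0(X,Y)+\eps n+O(T(X))$ bits.
\end{corollary}
\begin{proof}
Let $d\ge2$ bound the number of moves. Replace each $p(e)$ by $\lceil np(e)\rceil/(n+d)$. These are valid forward weights, there are at most $(n+1)^d$ ways to choose them, and a path of at most $2n$ moves loses only a constant factor. Set every backward weight to $1/d$, so that $r(\pi)\ge d^{-2n}$. Apply Theorem~\ref{thm:channel} with $\eps/(2\log d)$.
\end{proof}

For instance, let $Y$ be the result of sending $c\ge\log^2n$ consecutive copies of an arbitrary string $U$ through a deletion channel, where $n=c|U|$. Since $\delta(U^c)\le n/c$, we have $T(U^c)=o(n)$. So $Y$ is compressed to within $\eps n+o(n)$ bits of its ideal length given $U$, without reconstructing $U$.

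When the noise can be undone at the same cost at which it is applied, the loss is multiplicative. This matters at low noise rates.

\begin{corollary}
There is a polynomial-time compressor that, for every $1\le k\le n$ and every $X$ within edit distance $k$ of $Y$, encodes $Y$ in
$(1+\eps)\,k\log\frac{2e\sigma(n+k)}{k}+O(T(X))$ bits.
\end{corollary}
\begin{proof}
Use one state and $p=r$. With $\eta=k/(n+k)$, give weight $1-\eta$ to each match and $\eta/(2\sigma)$ to each substitution, insertion, and deletion. Each normalization condition involves one match and $2\sigma$ edit moves, so it holds. An optimal alignment has
\[-\log p(\pi)\le n\log(1+\tfrac kn)+k\log\tfrac{2\sigma(n+k)}k\le k\log\tfrac{2e\sigma(n+k)}k,\]
and $L_\eps(X,Y)\le-(1+\eps)\log p(\pi)$.
\end{proof}

The strings at Hamming distance $k$ from $\mathtt a^n$ already require $k\log\frac{(\sigma-1)n}k$ bits. So the first term is optimal up to a factor $1+\eps+o(1)$ when $k=o(n)$.

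Our last corollary adds the statistical and the repetitive measures.

\begin{corollary}
Fix $k$ and $\Sigma=\mathbb Z_\sigma$. There is a polynomial-time compressor that, for every symbolwise decomposition $Y=X+Z$ into strings of length $n$, encodes $Y$ in $(1+\eps)\,nH_k(Z)+O(T(X))$ bits.
\end{corollary}
\begin{proof}
Let the state hold the last $k$ symbols of $Z$. The move that reads $a$ and writes $a+b$ has $p=r$ equal to the relative frequency of $b$ after that context in $Z$, or $0$ if the context does not occur. Both normalization conditions hold, and $L_\eps(X,Y)=(1+\eps)nH_k(Z)$. There are at most $(n+1)^{\sigma^{k+1}}$ tables of counts to try.
\end{proof}

\section{Conclusions}

Shannon's entropy remains an attainable target when a source copies long segments, even if the compressor cannot recover what was copied. A Lempel--Ziv parse with a constant number of sources per phrase comes within $\eps$ bits per symbol of the entropy of every history of size $o(n/\log n)$. With one layer of noise, it pays essentially the cost of the noise plus the $\delta$-optimal cost of the clean string, up to a $\log\log n$ factor in the latter. The time needed for this second guarantee is conditionally optimal.

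Several limitations remain. The loss in Theorem~\ref{thm:history} is additive, so the theorem says little about deep histories with very low mutation rates. We do not know whether $(1+\eps)H(Y)+m\log^{O(1)}n$ is reachable in polynomial time. That theorem also charges each insertion or deletion as a separate operation. The factor $\log\log n$ in Theorem~\ref{thm:channel} comes only from the buckets, and may be removable. Finally, the running times are far from practical, and the encodings support neither direct access nor indexed searches.

\end{document}
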